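\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\sn}{{\mathbb S}_n}
\newcommand{\inb}{\int_{\bn}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FA}{{\mathcal F}_A}
\newcommand{\ho}{\widehat\omega}
\newcommand{\hn}{\widehat\nu}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bergman Spaces with Radial Weights]
{Characterizations of Bergman Spaces with Radial Weights by Derivatives of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radial weights, the orders $k$, and the exponents $p$ and $q$ for which the Bergman norm on the unit ball of $\C^n$ is recovered by integrating $|f|^{p-q}$ against the $q$th power of a normalized $k$th derivative of $f$. For $n\ge3$ this happens exactly when the weight is two-sided doubling and $q<p+2/k$. For $n=1,2$ a Riesz potential of the weight must also be bounded. For the standard weights we obtain a weak-type characterization at $q=p+2/k$.
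\end{abstract}

\maketitle

\section{Introduction}

We work in the unit ball $\bn$ of $\C^n$ and write $H(\bn)$ for its holomorphic functions. The normalized volume measure is $dv$, the normalized measure on the unit sphere $\sn$ is $d\sigma$, and $\D={\mathbb B}_1$.

By a \emph{weight} we mean an integrable Borel function $\omega\ge0$ on $[0,1)$ that is bounded near $0$ and satisfies
$$\ho(r)=\int_r^1\omega(t)\,dt>0,\qquad 0\le r<1.$$
Put $dv_\omega(z)=\omega(|z|)\,dv(z)$. For $p>0$ the Bergman space $A^p_\omega$ is the set of $f\in H(\bn)$ with
$$\|f\|^p=\inb|f|^p\,dv_\omega<\infty.$$
Boundedness near $0$ can always be arranged without changing this space. The standard weights are $(1-r^2)^\alpha$ with $\alpha>-1$. They belong to the class $\DD$ of two-sided doubling weights, those for which
\begin{equation}
\ho(r)\le C\,\ho\Big(\frac{1+r}2\Big),\qquad
\ho(r)\ge2\,\ho\Big(1-\frac{1-r}B\Big),\qquad 0\le r<1,
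\label{doubling}
\end{equation}
with some constants $B,C>1$.

Fix an integer $k\ge1$. Let $R=\sum z_j\,\partial/\partial z_j$ be the radial derivative, let $|\nabla^jf|$ be the Euclidean length of the array of all $n^j$ partial derivatives of order $j$, and let $\varphi_z$ be the involutive automorphism of $\bn$ that exchanges $0$ and $z$. We measure the $k$th derivative of $f$ in three ways:
\begin{gather*}
\Lambda_1f(z)=(1-|z|^2)^k|R^kf(z)|,\qquad
\Lambda_2f(z)=(1-|z|^2)^k|\nabla^kf(z)|,\\
\Lambda_3f(z)=\sum_{j=1}^k|\nabla^j(f\circ\varphi_z)(0)|.
\end{gather*}
For $k=1$ the last of these is the invariant gradient. Given $q>0$, we set
$$I_i(f)=\inb|f|^{p-q}(\Lambda_if)^q\,dv_\omega,\qquad
J(f)=\sum_{j=0}^{k-1}|\nabla^jf(0)|^p,$$
with $I_i(0)=0$. The relation $X\sim Y$ means that each side is at most a constant times the other; in particular, the two sides are finite together. Our starting point is the following theorem of Pavlovi\'c and Zhu \cite{pz,pz2}.

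\begin{thm}
Let $\omega$ be a standard weight, $k=1$, and $0<q<p+2$. Then $\|f\|^p\sim J(f)+I_i(f)$ on $H(\bn)$ for $i=1,2,3$.
\label{old}
\end{thm}

For $q\le p$ and $i=1,2$ this is also due to Avetisyan and Stevi\'c \cite{as}. Kwon \cite{kwon} proved the one-dimensional case for a larger class of weights, assuming $f(0)=0$; see the account in \cite{pz2}. When $q=p$ the factor $|f|^{p-q}$ disappears, and Pel\'aez and R\"atty\"a \cite[Theorem 5]{pr} showed that the resulting Littlewood--Paley formula on $\D$, of any order, holds precisely for $\omega\in\DD$. For Hardy spaces on $\D$ and $q=2$, one-sided estimates involving $|f|^{p-2}|f^{(k)}|^2$ were found by Gr\"ohn, Huusko, and R\"atty\"a \cite{ghr}.

Our main result decides when the conclusion of Theorem~\ref{old} is valid, for every weight, order, dimension, and pair of exponents. For real $\gamma$ let
$$K_\gamma(x)=1+\int_{\min(x,1)}^1t^{-\gamma-1}\,dt,\qquad x\ge0.$$
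Near $x=0$ this kernel behaves like $x^{-\gamma}$ if $\gamma>0$ and like $\log(1/x)$ if $\gamma=0$. It is bounded if $\gamma<0$.

\begin{thm}
Let $\omega$ be a weight, $p,q>0$, $k\ge1$, and
$$\gamma=k(q-p)-\frac{n+1}2.$$
Each of the following statements implies the other three.
\begin{enumerate}
\item[(a)] $\|f\|^p\sim J(f)+I_1(f)$ for $f\in H(\bn)$.
\item[(b)] $\|f\|^p\sim J(f)+I_2(f)$ for $f\in H(\bn)$.
\item[(c)] $\|f\|^p\sim J(f)+I_3(f)$ for $f\in H(\bn)$.
\item[(d)] $\omega\in\DD$, $q<p+2/k$, and
\begin{equation}
\sup_{0\le t<1}\frac1{\ho(t)}\int_{\{r\ge0:\,|r-t|<\frac{1-t}2\}}
K_\gamma\Big(\frac{|r-t|}{1-t}\Big)\omega(r)\,dr<\infty.
\label{pot}
\end{equation}
\end{enumerate}
\label{main}
\end{thm}

If $\gamma<0$, then (\ref{pot}) follows from (\ref{doubling}). Hence \emph{for $n\ge3$, condition {\rm(d)} simply says that $\omega\in\DD$ and $q<p+2/k$}. Within that range, (\ref{pot}) is a restriction only if $n=1$ and $q\ge p+1/k$, or if $n=2$ and $q\ge p+3/(2k)$. Since $\gamma<1$ there, it holds for every $\omega\in\DD$ such that
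\begin{equation}
(1-r)\omega(r)\le C\ho(r),\qquad 0\le r<1.
\label{reg}
\end{equation}
In particular, Theorem~\ref{old} extends to order $k$ with the exact range $0<q<p+2/k$. For such weights we can also treat the excluded endpoint.

\begin{thm}
Let $\omega\in\DD$ satisfy {\rm(\ref{reg})}, and let $p>0$, $k\ge1$, and $i\in\{1,2,3\}$. Then
$$\|f\|^p\sim J(f)+\sup_{t>0}\,t^{p+2/k}\int_{\{\Lambda_if>t|f|\}}|f|^p\,dv_\omega,
\qquad f\in H(\bn).$$
\label{weak}
\end{thm}

The dimension enters Theorem~\ref{main} because a doubling weight may be concentrated on very thin spherical shells. We must then estimate how much of the zero set of $f$ can lie in such a shell, which is done in Lemmas~\ref{three} and~\ref{two}.

Some of the techniques are borrowed. The passage from local to global estimates by automorphisms is that of \cite{pz}, and the use of monomials to detect the class $\DD$ comes from \cite{pr}. Discarding the points where $|f|$ is much smaller than nearby values is an idea of Luecking \cite{lue}. Bounding sublevel sets by counting solutions of algebraic equations is familiar from \cite{ccw,gr}.

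Below, $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $n,k,p,q$, and $\omega$.

\section{The case $0<q\le p$}

In this section and the next we show that (d) implies (a), (b), and (c). We assume in both that $\omega\in\DD$. The lemmas of this section do not involve $q$.

Let $D(a,\rho)=\{z:|\varphi_a(z)|<\rho\}$. For fixed $\rho<1$ and $z\in D(a,\rho)$ we have
$$1-|z|\sim1-|a|\sim|1-\langle z,a\rangle|.$$
The volume of $D(a,\rho)$ and the real Jacobian of $\varphi_a$ on $|w|<\rho$ are comparable to $(1-|a|)^{n+1}$. Also, $\sigma\{\zeta:|1-\langle\zeta,a\rangle|<\delta\}\le C\delta^n$. These facts can be found in \cite{rudin,zhu}.

We write
$$d\nu(r)=2nr^{2n-1}\omega(r)\,dr,\qquad\hn(r)=\nu([r,1)),\qquad
\tw(r)=\frac{\ho(r)}{1-r}.$$
For every weight, $\hn\sim\ho$. The mean $m(r)$ of $|f|^p$ over $|z|=r$ is continuous and nondecreasing. Thus $m(r)\hn(r)\le\|f\|^p$, so the unit ball of $A^p_\omega$ is a normal family and $J(f)\le C\|f\|^p$. Moreover, $m$ is a positive superposition of the functions $\chi_{[t,1)}$, so a linear inequality for $m$ need only be checked on these.

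\begin{lemma}
There are exponents $0<\beta_1\le\beta_2$ such that
\begin{equation}
c\Big(\frac{1-t}{1-r}\Big)^{\beta_2}\le\frac{\hn(t)}{\hn(r)}
\le C\Big(\frac{1-t}{1-r}\Big)^{\beta_1},\qquad0\le r\le t<1.
\label{power}
\end{equation}
In addition, every $f\in H(\bn)$ satisfies
$$\inb\sup_{D(a,1/2)}|f|^p\ \tw(|a|)\,dv(a)\le C\|f\|^p.$$
\label{weights}
\end{lemma}

\begin{proof}
Iteration of (\ref{doubling}) gives (\ref{power}). The supremum is at most $C(1-|a|)^{-n-1}\int_{D(a,3/4)}|f|^p\,dv$ by subharmonicity. By Fubini's theorem the integral in question is therefore at most $C\int_0^1m(r)\tw(r)\,dr$. This does not exceed $C\int m\,d\nu$, because $\int_t^1\tw\le C\hn(t)$ by (\ref{power}).
\end{proof}

We need two auxiliary derivatives. Put $R_k=R(R-1)\cdots(R-k+1)$ and
$$\Lambda_0f(z)=(1-|z|^2)^k|R_kf(z)|,\qquad D_kf=\sum_{j=1}^k|\nabla^jf|,$$
and define $I_0(f)$ accordingly.

\begin{lemma}
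We have $\Lambda_0f\le\Lambda_2f\le C\Lambda_3f$ and $\Lambda_1f\le C\Lambda_3f$ on $\bn$, while $\Lambda_3f\le CD_kf$ on $|z|\le1/2$. For each automorphism $\varphi$ of $\bn$, $\Lambda_3(f\circ\varphi)=(\Lambda_3f)\circ\varphi$.
\label{compare}
\end{lemma}

\begin{proof}
The number $R_kf(z)$ is the $k$th derivative of $\lambda\mapsto f(\lambda z)$ at $\lambda=1$, so $|R_kf|\le|\nabla^kf|$. By Cauchy's estimates, the derivatives of $\varphi_z$ of order $j$ at $z$ are $O((1-|z|)^{-j})$. The chain rule for $f=(f\circ\varphi_z)\circ\varphi_z$ then gives
$$(1-|z|)^j|\nabla^jf(z)|\le C\Lambda_3f(z),\qquad1\le j\le k.$$
As $|R^kf|\le CD_kf$, the global inequalities follow. The chain rule for $f\circ\varphi_z$ gives the local one. Finally, $\varphi\circ\varphi_z=\varphi_{\varphi(z)}\circ V$ with $V$ unitary, and $|\nabla^jg(0)|$ is unitarily invariant.
\end{proof}

The next lemma reduces upper estimates to a fixed neighborhood of the origin. For $a\in\bn$ let
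$$\omega_a(w)=\omega(|\varphi_a(w)|)/\tw(|a|).$$

\begin{lemma}
We have $\int_{|w|<1/2}\omega_a\,dv\le C$ for all $a\in\bn$. Suppose that $0<\rho\le1/4$ and that $\Phi\ge0$ is a Borel function of two variables with
$$\int_{|w|<\rho}\Phi(|g|,\Lambda_3g)\,\omega_a\,dv\le M\sup_{|w|<1/2}|g|^p$$
for all $a\in\bn$ and all nonzero $g\in H(\bn)$. Then, for nonzero $f\in H(\bn)$,
$$\inb\Phi(|f|,\Lambda_3f)\,dv_\omega\le C_\rho M\|f\|^p.$$
\label{local}
\end{lemma}

\begin{proof}
If $r\zeta\in D(a,1/2)$ with $\zeta\in\sn$, then $1-r$ and $|1-\langle\zeta,a\rangle|$ are at most $C(1-|a|)$. Hence $v_\omega(D(a,1/2))\le C(1-|a|)^n\ho(|a|)$, and a change of variables gives the first assertion. For the second, take $g=f\circ\varphi_a$ to get
$$\frac1{(1-|a|)^{n+1}}\int_{D(a,\rho)}\Phi(|f|,\Lambda_3f)\,dv_\omega
\le CM\,\tw(|a|)\sup_{D(a,1/2)}|f|^p.$$
Now integrate against $dv(a)$, using Fubini's theorem on the left and Lemma~\ref{weights} on the right.
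\end{proof}

All of our lower estimates come from the following result. Its second part does not presuppose that $\|f\|$ is finite.

\begin{lemma}
Let $\Lambda$ be $\Lambda_0$ or $\Lambda_1$. There is $\eta>0$ such that the sets $E_f=\{\Lambda f>\eta|f|\}$ satisfy
\begin{align}
\|f\|^p&\le C\Big[J(f)+\int_{E_f}|f|^p\,dv_\omega\Big],&&f\in A^p_\omega,
\label{lowA}\\
\|f\|^p&\le C\Big[J(f)+\int_{E_f}(\Lambda f)^p\,dv_\omega\Big],&&f\in H(\bn).
\label{lowB}
\end{align}
\label{lower}
\end{lemma}

\begin{proof}
Let $L$ be the corresponding operator, $R_k$ or $R^k$. It commutes with taking the slices $f_\zeta(\lambda)=f(\lambda\zeta)$, $\zeta\in\sn$, and $J(f_\zeta)\le J(f)$. Since we can integrate over $\zeta$, it is enough to prove the lemma on $\D$ with $dv_\omega$ replaced by $d\mu=d\nu(r)\,d\theta/2\pi$. In this proof $\|f\|$ refers to $\mu$.

\emph{Step 1.} Let $B>2$ be large and put $r_0=1-1/(2B)$. For $z=re^{i\theta}$ with $r\ge r_0$, let $r^*=1-B(1-r)\ge1/2$. We apply Taylor's formula along the radius, in the variable $r$ if $L=R_k$ and in the variable $\log r$ if $L=R^k$. It gives
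\begin{equation}
|f(z)|\le Tf(z)+C_0B^k(1-r)^k\max_{r^*\le t\le r}|Lf(te^{i\theta})|,
\label{taylor}
\end{equation}
where $C_0$ depends only on $k$ and
$$Tf(z)=C_0\sum_{j=0}^{k-1}(1-r^*)^j|f^{(j)}(r^*e^{i\theta})|.$$
By Cauchy's estimates and subharmonicity, the mean of $(Tf)^p$ over $|z|=r$ is at most $C_1m(1-B(1-r)/2)$, with $C_1$ independent of $B$. We claim that $B$ can be fixed so that
\begin{equation}
\int_{r_0\le|z|<\varrho}(2Tf)^p\,d\mu\le\frac14\int_{|z|<\varrho}|f|^p\,d\mu,
\qquad r_0<\varrho\le1.
\label{small}
\end{equation}
Replace $m$ by $\chi_{[t,1)}$ and put $t'=1-2(1-t)/B$. It then suffices to have
$$2^pC_1\,\nu([t',\varrho))\le\tfrac14\,\nu([t,\varrho))\qquad\text{whenever }\varrho>t'.$$
By (\ref{power}), $\nu([t',\varrho))\le CB^{-\beta_1}\hn(t)$ and $\nu([t,t'))\ge(1-CB^{-\beta_1})\hn(t)$. So the claim holds for large $B$.

\emph{Step 2.} Suppose $\|f\|=1$. For $|z|\ge r_0$ let $\Gamma_z=\{ze^{it}:|t|\le1-|z|\}$. Fix $\rho_1<\rho_2<\rho_3<1$, independent of $z$, so that $D(z,\rho_1)$ contains $\Gamma_z$ and the segment occurring in (\ref{taylor}). Let $f^\sharp(z)=\sup_{D(z,\rho_3)}|f|$. The mean of $(f^\sharp)^p$ over $|z|=r$ is at most $Cm(1-c(1-r))$, so $\int(f^\sharp)^p\,d\mu\le C$ by (\ref{power}). Thus, for a large constant $A$, the integral of $|f|^p$ over $\{f^\sharp>A|f|\}$ is at most $1/4$.

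Call $z$ \emph{good} if $|z|\ge r_0$, $|f(z)|>2Tf(z)$, and $f^\sharp(z)\le A|f(z)|$. In view of (\ref{small}),
\begin{equation}
\frac12\le\int_{|z|<r_0}|f|^p\,d\mu+\int_{\rm good}|f|^p\,d\mu.
\label{good}
\end{equation}
For a good point $z$ consider the functions
$$F_1=\frac{f\circ\varphi_z}{f(z)},\qquad
F_2=(1-|z|)^k\,\frac{(Lf)\circ\varphi_z}{f(z)}.$$
Both are bounded by $C$ on $|w|<\rho_2$. Both have modulus at least $c$ somewhere in $|w|\le\rho_1$, the second one by (\ref{taylor}). For such a function $F$, Jensen's formula bounds the number of zeros $w_j$ in $|w|\le(\rho_1+\rho_2)/2$ by a constant. Dividing them out and using Harnack's inequality, we get $|F(w)|\ge c\prod|w-w_j|$ for $|w|\le\rho_1$.

Now $\varphi_z(\Gamma_z)$ is a circular arc of length comparable to $1$. Removing small discs of a fixed radius around the zeros of $F_1$ and $F_2$, we conclude that $\min(|f|,\Lambda f)\ge c|f(z)|$ on at least half of $\Gamma_z$. Therefore $|f(z)|^p$ is at most $C$ times the average of $\min(|f|,\Lambda f)^p$ over $\Gamma_z$. Since $\mu$ is rotation invariant, (\ref{good}) yields
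\begin{equation}
\frac12\le\int_{|z|<r_0}|f|^p\,d\mu+C\int_\D\min(|f|,\Lambda f)^p\,d\mu.
\label{minimum}
\end{equation}

\emph{Step 3.} The quantity $J(f)+\int\min(|f|,\Lambda f)^p\,d\mu$ has a positive lower bound on $\|f\|=1$. Otherwise it tends to $0$ along a sequence that converges locally uniformly to some $f$. By Fatou's lemma, $f\cdot Lf$ vanishes on a set of positive area. Hence $Lf\equiv0$, and $f$ is a polynomial of degree less than $k$. Since $J(f)=0$, we have $f\equiv0$, and this contradicts (\ref{minimum}) along the sequence. Now
$$\min(|f|,\Lambda f)^p\le\eta^p|f|^p+|f|^p\chi_{E_f},$$
so (\ref{lowA}) holds for all small $\eta$.

\emph{Step 4.} Let $f\in H(\D)$ be arbitrary. From (\ref{taylor}), (\ref{small}), and the Hardy--Littlewood radial maximal theorem \cite[Theorem 1.9]{duren}, we get
$$\int_{|z|<\varrho}|f|^p\,d\mu\le\frac43\int_{|z|<r_0}|f|^p\,d\mu
+C\int_{|z|<\varrho}(\Lambda f)^p\,d\mu$$
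for $r_0<\varrho<1$. Off $E_f$ we have $\Lambda f\le\eta|f|$, so for small $\eta$ that part of the last integral is absorbed by the left side. Letting $\varrho\to1$, we see that $\|f\|<\infty$ whenever the right side of (\ref{lowB}) is finite. Then (\ref{lowB}) follows from (\ref{lowA}).
\end{proof}

We can now settle the case $0<q\le p$. On $|w|<1/4$, Cauchy's estimates give
$$|g|^{p-q}(\Lambda_3g)^q\le C\sup_{|w|<1/2}|g|^p,$$
so $I_3(f)\le C\|f\|^p$ by Lemma~\ref{local}. In the other direction, (\ref{lowA}) shows that
\begin{equation}
\|f\|^p\le C\,[J(f)+I_i(f)],\qquad i=0,1,
\label{lowI}
\end{equation}
for $f\in A^p_\omega$. For a general $f$, apply this to $f_t(z)=f(tz)$ with $t<1$. Because $q\le p$, the function $|f|^{p-q}|Lf|^q$ is subharmonic for $L=R_k$ and $L=R^k$, whence $I_i(f_t)\le I_i(f)$. Letting $t\to1$ proves (\ref{lowI}) on all of $H(\bn)$. Lemma~\ref{compare} now gives (a), (b), and (c).

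\section{The case $p<q<p+2/k$}

When $q>p$ we have $(\Lambda f)^p\le\eta^{p-q}|f|^{p-q}(\Lambda f)^q$ on $E_f$, so (\ref{lowI}) follows from (\ref{lowB}). By Lemma~\ref{compare}, what is left to prove under (d) is that $I_3(f)\le C\|f\|^p$. We put
$$s=k(q-p)\in(0,2).$$

We first study how the values of a strictly plurisubharmonic function are distributed on a complex hypersurface. Write points of $\C^n$ as $(z,\lambda)\in\C^{n-1}\times\C$. Let $\Delta_t$ be the polydisc of radius $t$ about $0$ in $\C^{n-1}$, let $dz$ be Lebesgue measure there, and let $\Pi=\overline\Delta_4\times\{|\lambda|\le2\}$. The next two lemmas concern the following data.
\begin{itemize}
\item $W(z,\lambda)=\prod_{i=1}^N(\lambda-\phi_i(z))$ is a monic polynomial in $\lambda$ whose coefficients are holomorphic on $\Delta_8$ and whose roots lie in $\D$.
\item $U$ is a quotient of real polynomials of degree at most $2$ in the real coordinates, and its denominator has no zero in $\Pi$. On $\Pi$, its derivatives of orders $0$ to $3$ are bounded by $M$, and its Levi form satisfies $\sum\partial_i\overline\partial_jU\,\xi_i\overline\xi_j\ge\kappa|\xi|^2$, where $0<\kappa\le1$.
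\end{itemize}
In these two lemmas, constants depend only on $n$, $N$, and $M$.

Both proofs use polynomial approximation. Let $0<\tau\le1/2$. By truncating the Taylor series of the coefficients of $W$, we obtain a polynomial $P$, monic of degree $N$ in $\lambda$, with
\begin{equation}
\deg P\le C\log(1/\tau),\qquad|P-W|<\tau\ \text{ on }\Pi.
\label{approx}
\end{equation}
By Rouch\'e's theorem, the roots of $P(z,\cdot)$ lie in $|\lambda|<2$ for $z\in\overline\Delta_4$. After subtracting a small generic constant, we may assume that $0$ is a regular value of $P$ and that $P(0,\cdot)$ has simple roots.

We also use Milnor's bound \cite{milnor}: a subset of $\RR^l$ defined by polynomial equations of degree at most $d$ has at most $d(2d-1)^{l-1}$ connected components, and hence at most that many isolated points.

\begin{lemma}
If $n\ge3$, $t\in\RR$, and $0<\eps\le1/2$, then
$$\int_{\Delta_1}\#\{i:|U(z,\phi_i(z))-t|<\eps\}\,dz
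\le C\kappa^{-2}\eps\,\big(\log(1/\eps)\big)^{2n+1}.$$
\label{three}
\end{lemma}

\begin{proof}
Take $P$ as above with $\tau=\eps^N$, let $d=\deg P$, and let $Z$ be the complex manifold $\{P=0\}\cap(\Delta_4\times\C)$. Since $|P(z,\phi_i(z))|<\eps^N$, each root of $W(z,\cdot)$ is within $\eps$ of a root of $P(z,\cdot)$. Projection does not increase volume, so it suffices to estimate the volume of
$$S=\{(z,\lambda)\in Z:z\in\Delta_1,\ |U(z,\lambda)-t|<C_1\eps\}$$
for a suitable constant $C_1$.

Let $X:Z\to\RR^{2n}$ be the gradient of $U|_Z$, so that $|X|\le C$. The tangential part of $dX$ is the Hessian $H$ of $U|_Z$. Because $Z$ is a complex submanifold, $H(\xi,\xi)+H(i\xi,i\xi)$ is four times the Levi form of $U$ at the tangent vector $\xi$. The span of the eigenvectors of $H$ with eigenvalue less than $2\kappa$ therefore contains no complex line, and so has real dimension at most $n-1$. Thus at least $n-1\ge2$ eigenvalues are at least $2\kappa$. The two largest singular values $\mu_1\ge\mu_2$ of $dX$ are then at least $2\kappa$, and
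$$\kappa^2(1+\mu_1)\le\mu_1\mu_2\le\sum_{i<j}|dX_i\wedge dX_j|
\le C\sum_{i<j}\sum_I|dX_i\wedge dX_j\wedge dx_I|$$
on $Z$. Here $x_I$ runs over the choices of $2n-4$ real coordinates of $\C^n$.

Each term on the right is the Jacobian of a map $(X_i,X_j,x_I):Z\to\RR^{2n-2}$. The components of $X$ are rational functions of degree $O(d)$ whose denominators do not vanish on $Z$. By Milnor's bound, a fiber of such a map contains at most $Cd^{2n}$ points with nonzero Jacobian. The area formula gives
\begin{equation}
\int_Z\frac{1+\mu_1}{|X|^2+\eps}
\le\frac{Cd^{2n}}{\kappa^2}\int_{\{y\in\RR^2:\,|y|\le C\}}\frac{dy}{|y|^2+\eps}
\le\frac C{\kappa^2}\big(\log(1/\eps)\big)^{2n+1}.
\label{area}
\end{equation}

Choose a smooth function $\chi(z)\ge0$ that equals $1$ on $\Delta_1$ and is supported in $\Delta_2$. Choose a smooth nondecreasing function $h$ on $\RR$ with $|h|\le C\eps$ and $h'=1$ on $[t-C_1\eps,t+C_1\eps]$. The field $Y=\chi X/(|X|^2+\eps)$ has compact support in $Z$. The divergence theorem, applied to $h(U)Y$, shows that
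$$\int_S\frac{|X|^2}{|X|^2+\eps}\le\int_Z|h(U)|\,|{\rm div}\,Y|
\le C\eps\int_Z\frac{1+\mu_1}{|X|^2+\eps}.$$
The integral of $\eps/(|X|^2+\eps)$ over $S$ obeys the same bound. Add the two and use (\ref{area}).
\end{proof}

In dimension two we cannot afford a logarithmic loss, since we are aiming at the exact condition (\ref{pot}). We avoid it by using a whole sequence of approximating polynomials.

\begin{lemma}
If $n=2$ and $F\ge0$ is a Borel function on $\RR$, then
$$\int_{\Delta_1}\sum_{i=1}^NF(U(z,\phi_i(z)))\,dz\le\frac C\kappa\,F_*,
\qquad F_*=\sup_{t\in\RR}\int_0^{2M}\frac{F(t+x)}{\sqrt x}\,dx.$$
\label{two}
\end{lemma}

\begin{proof}
Write $z=x+iy$ and let $Q$ be the square $|x|,|y|\le1$. Off a discrete set, the roots of $W$ are locally given by $N$ holomorphic functions. For each such root $\phi$, the Laplacian of $U(z,\phi(z))$ is at least $4\kappa$, so its second derivative in $x$ or in $y$ is at least $2\kappa$. By symmetry, we need only integrate over $Q$ those terms for which the first alternative holds.

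\emph{Step 1.} For $j\ge1$ let $P_j$ be the polynomial in (\ref{approx}) with $\tau=e^{-30Nj}$. Its discriminant with respect to $\lambda$ is a nonzero polynomial in $z$, whose zero set $B_j$ has at most $Cj$ points.

Let $D$ be a closed disc of radius $e^{-j}$ that is centered at $z_0\in Q$ and misses $B_j$. The roots $\psi_1,\dots,\psi_N$ of $P_j$ are holomorphic near $D$. Suppose that $\psi$ is a root of $W$ or of $P_{j+1}$ which is also holomorphic near $D$. We claim that, for some $i$,
\begin{equation}
|(\psi-\psi_i)^{(l)}(z_0)|\le Ce^{-8j},\qquad l=0,1,2.
\label{jet}
\end{equation}
The functions $h_i=(\psi-\psi_i)/4$ satisfy $|h_i|\le1$ and
$$\prod_i|h_i(z)|=4^{-N}|P_j(z,\psi(z))|\le e^{-30Nj}.$$
For some $i$, the mean of $\log|h_i|$ over $\partial D$ is therefore at most $-30j$. On the concentric disc of half the radius the Poisson kernel is at least $1/3$, so $|h_i|\le e^{-10j}$ there. Cauchy's estimates give (\ref{jet}).

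\emph{Step 2.} Let $l_0\ge1$ be an integer to be chosen. For $|y|\le1$ let $l(y)$ be the least $l\ge l_0$ such that
$$|y-{\rm Im}\,b|>e^{-j}\qquad\text{for all }j\ge l\text{ and }b\in B_j\cup B_{j+1}.$$
For $l\ge l_0$ the set $\{y:l(y)>l\}$ has measure at most $Cle^{-l}$. Consequently,
\begin{equation}
\int_{-1}^1l(y)^7\,dy\le Cl_0^7.
\label{lines}
\end{equation}

For almost every $y$, the number $l=l(y)$ is finite and the roots of $W$ are holomorphic near the segment $[-1,1]+iy$. Fix such a $y$ and one root $\phi$ of $W$. Let $\psi_1,\dots,\psi_N$ now be the roots of $P_l$ near the segment, and put
$$V(x)=U(z,\phi(z)),\qquad V_i(x)=U(z,\psi_i(z)),\qquad z=x+iy.$$
At a point $z_0$ of the segment, apply (\ref{jet}) to $\phi$ with a very large $j$. Then apply it to the resulting root of $P_j$ with $j-1$ in place of $j$, and continue down to $l$. We find that $(\phi,\phi',\phi'')(z_0)$ is within $Ce^{-8l}$ of $(\psi_i,\psi_i',\psi_i'')(z_0)$ for some $i$, which may depend on $z_0$. Cauchy's estimates give $|\psi_i'|\le Ce^l$ and $|\psi_i''|\le Ce^{2l}$ on the segment. By the chain rule,
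$$\min_i|V''(x)-V_i''(x)|\le C_2e^{-l},\qquad|x|\le1.$$
We choose $l_0\le C\log(2/\kappa)$ so that $C_2e^{-l_0}<\kappa/(2N+2)$.

\emph{Step 3.} Divide $(\kappa,2\kappa)$ into $N+1$ open intervals of equal length, which we call bands. Let $b$ be an endpoint of a band. Consider the algebraic subset of $\RR\times\C^3$, with coordinates $(x,\psi,\psi',\psi'')$, defined by the equation $P_l(x+iy,\psi)=0$, by its first two total derivatives in $x$, and by the equation
$$\frac{d^2}{dx^2}U(x+iy,\psi)=b$$
with denominators cleared. The roots of $P_l$ are simple on the segment. Hence, unless $V_i''\equiv b$, every solution of $V_i''(x)=b$ gives an isolated point of this set. By Milnor's bound there are at most $Cl^7$ such solutions in all.

These points cut $[-1,1]$ into at most $Cl^7$ open intervals $E$. On each $E$, every $V_i''$ visits at most one band, so some band is visited by none of them. By Step 2, $V''$ omits the midpoint of that band on $E$. If $V''\ge2\kappa$ somewhere in $E$, it follows that $V''>\kappa$ throughout $E$. In this case $V$ has at most two intervals of monotonicity in $E$, and $(V')^2\ge2\kappa(V-t)$, where $t=\inf_EV$. A change of variables gives
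$$\int_EF(V(x))\,dx\le C\kappa^{-1/2}F_*.$$
Sum over these intervals and over the roots $\phi$, and integrate in $y$ using (\ref{lines}). The result is at most $Cl_0^7\kappa^{-1/2}F_*\le C\kappa^{-1}F_*$.
\end{proof}

We return to the weights $\omega_a$. Fix $r_1\in(0,1/4)$ such that $\omega$ is bounded on $[0,2r_1]$, and let $0<\rho<r_1/5$. If $|a|\le r_1$, then $\omega_a\le C$ on $|w|\le5\rho$.

Suppose that $|a|>r_1$. The estimates we need are unitarily invariant, so we take $a=|a|e_1$, where $e_1=(1,0,\dots,0)$. Let
$$u(w)=\frac{1-|a|^2}{1-|\varphi_a(w)|^2}=\frac{|1-|a|w_1|^2}{1-|w|^2}.$$
On $|w|\le1/2$ the derivatives of $u$ are bounded uniformly in $a$. Since $\log u+\log(1-|w|^2)$ is pluriharmonic, the Levi form of $u$ is at least $u|\xi|^2\ge|\xi|^2/4$ there. The derivative of $u$ at $0$ in the real direction $e_1$ is $-2|a|$. We fix $\rho$, independent of $a$, so small that the following hold on $|w|\le5\rho$:
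\begin{itemize}
\item the derivative of $u$ in the real direction $e$ is at most $-r_1$, for every unit vector $e$ with $|e-e_1|<\rho$;
\item $\big||\varphi_a(w)|-|a|\big|\le r_1(1-|a|)/2$.
\end{itemize}

On this ball $\omega_a=\Omega\circ u$, where
$$\Omega(x)=\frac{\omega(r(x))}{\tw(|a|)},\qquad r(x)=\sqrt{1-\frac{1-|a|^2}x},$$
for $x$ in the interval $T=u(\{|w|\le5\rho\})$. We set $\Omega=0$ off $T$. For $x,t\in T$ we have $r'(x)\sim1-|a|\sim1-r(t)$ and $|r(x)-r(t)|<(1-r(t))/2$. Hence (\ref{pot}) implies that
\begin{equation}
\int_\RR\Omega(x)\,dx\le\int_\RR K_\gamma(|x-t|)\,\Omega(x)\,dx\le C
\label{Omega}
\end{equation}
for $t\in T$, uniformly in $a$. Since $K_\gamma$ is nonincreasing, this holds for all real $t$.

For $A>1$ let $\FA$ be the set of holomorphic functions $G$ on the ball $|\zeta|<4$ with $|G|\le1$ and $\max_{|\zeta|\le2}|G|\ge1/A$. This set is compact under locally uniform convergence. The essential feature of the next lemma is that the power of $\delta$ does not depend on $A$.

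\begin{lemma}
For $G\in\FA$ and $t>0$ we have
\begin{equation}
v\{|\zeta|<1:D_kG(\zeta)>t|G(\zeta)|\}\le C_At^{-2/k}.
\label{weakG}
\end{equation}
If {\rm(d)} holds and $q>p$, then also
\begin{equation}
\int_{|\zeta|<1}\Big(\frac{D_kG}{|G|}\Big)^{q-p}\omega_a(w_0+\delta\zeta)\,dv(\zeta)
\le C_A\delta^{-5}
\label{strongG}
\end{equation}
for all $a\in\bn$, $|w_0|<\rho$, and $0<\delta\le\rho$.
\label{compact}
\end{lemma}

\begin{proof}
Fix $G_0\in\FA$ and $|\zeta_0|\le1$. By compactness, it suffices to prove the estimates for $G$ in a neighborhood of $G_0$, with $\zeta$ restricted to a neighborhood of $\zeta_0$. The neighborhoods and constants may depend on $G_0$ and $\zeta_0$, but not on $a$, $w_0$, $\delta$, or $t$.

The unit vectors $e$ for which $G_0$ does not vanish identically on $\zeta_0+\C e$ form a dense open subset of $\sn$. A nonzero homogeneous polynomial cannot vanish on an open subset of $\sn$. So we can choose finitely many of these vectors, all with $|e-e_1|<\rho$, such that
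$$D_kG\le C\sum_e\sum_{j=1}^k|\partial_e^jG|$$
for every $G$. We treat each $e$ separately.

Use the coordinates $\zeta=\zeta_0+\eps_1z+\eps_2\lambda e$, where $z\in e^\perp\cong\C^{n-1}$. Choose $\eps_2>0$ so small that $G_0$ has no zero with $z=0$ and $0<|\lambda|\le3$. Then choose $\eps_1>0$ and the neighborhood of $G_0$ so that $|G|\ge c$ for $z\in\overline\Delta_8$ and $1/2\le|\lambda|\le3$. The Weierstrass preparation theorem gives $G=EW$, where $W$ is as above, of a fixed degree $N\ge0$, and $E$ has no zeros. We have $|E|\sim1$ for $|\lambda|=3$, hence also for $|\lambda|\le3$. It follows that
\begin{equation}
\frac{|\partial_e^jG|}{|G|}\le C\Big(1+\sum_{i=1}^N|\lambda-\phi_i(z)|^{-k}\Big),
\qquad1\le j\le k,
\label{roots}
\end{equation}
on $\Delta_1\times\D$. Integrating first in $\lambda$, we obtain (\ref{weakG}). Since $s<2$, we also obtain (\ref{strongG}) for $|a|\le r_1$.

Now let $a=|a|e_1$ with $|a|>r_1$, and put $U(z,\lambda)=u(w_0+\delta\zeta)$. This function satisfies our standing assumptions with $M\le C$ and $\kappa\sim\delta^2$. For fixed $z$, the map $\lambda\mapsto(U(z,\lambda),{\rm Im}\,\lambda)$ is injective on $\D$, and its Jacobian has modulus at least $c\delta$. For $\lambda,\phi\in\D$ we have
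$$|U(z,\lambda)-U(z,\phi)|+|{\rm Im}(\lambda-\phi)|\le C|\lambda-\phi|.$$
Changing variables and integrating out ${\rm Im}\,\lambda$, we get
$$\int_\D\frac{\Omega(U(z,\lambda))}{|\lambda-\phi|^s}\,dA(\lambda)
\le\frac C\delta\,F(U(z,\phi)),$$
where $dA$ is area measure and
$$F(t)=\int_\RR K_{s-1}(|x-t|)\,\Omega(x)\,dx.$$
The same change of variables shows that the constant term in (\ref{roots}) contributes at most $C/\delta$. Thus (\ref{strongG}) will follow from
\begin{equation}
\int_{\Delta_1}\sum_{i=1}^NF(U(z,\phi_i(z)))\,dz\le C\kappa^{-2}.
\label{base}
\end{equation}

If $n=1$, there is no variable $z$ and $s-1=\gamma$, so $F$ is bounded by (\ref{Omega}).

If $n=2$, then $s-3/2=\gamma$. Since $s-1<1$, we have the elementary convolution estimate
$$\int_0^{2M}K_{s-1}(|y-x|)\,\frac{dx}{\sqrt x}\le CK_{s-3/2}(|y|),\qquad y\in\RR.$$
Hence $F_*\le C$ by (\ref{Omega}), and Lemma~\ref{two} gives (\ref{base}).

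If $n\ge3$, then Lemma~\ref{three} and a dyadic decomposition show that, for every real $x$,
$$\int_{\Delta_1}\sum_iK_{s-1}(|x-U(z,\phi_i(z))|)\,dz
\le C+\frac C{\kappa^2}\sum_{l\ge1}K_{s-1}(2^{-l-1})\,2^{-l}\,l^{2n+1}.$$
The series converges because $s<2$. Integration against $\Omega(x)\,dx$ gives (\ref{base}).
\end{proof}

A stopping-time argument now takes us from $\FA$ to arbitrary functions. Let $g\in H(\bn)$ with $\sup_{|w|<1/2}|g|=1$. For $j\ge0$ and $|w|<\rho$ put
$$\delta_j=2^{-j}\rho,\qquad S_j(w)=\max_{|w'-w|\le4\delta_j}|g(w')|.$$
If $g(w)\ne0$, there is a first index $j=j(w)$ with $S_j(w)\le AS_{j+1}(w)$, and for this index $S_j(w)\le A^{-j}$. By taking a maximal $\delta_j$-separated subset, we cover $\{w:j(w)=j\}$ by at most $C\delta_j^{-2n}$ balls of radius $\delta_j$ with centers in that set.

Let $w_0$ be one of the centers. Then $G(\zeta)=g(w_0+\delta_j\zeta)/S_j(w_0)$ belongs to $\FA$. By Lemma~\ref{compare} and Cauchy's estimates, at $w=w_0+\delta_j\zeta$ with $|\zeta|<1$ we have
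\begin{equation}
\Lambda_3g(w)\le CA^{-j}\delta_j^{-k},\qquad
\frac{\Lambda_3g(w)}{|g(w)|}\le C\delta_j^{-k}\,\frac{D_kG(\zeta)}{|G(\zeta)|}.
\label{scale}
\end{equation}
Write $|g|^{p-q}(\Lambda_3g)^q=(\Lambda_3g)^p(\Lambda_3g/|g|)^{q-p}$, apply (\ref{strongG}) on each ball, and sum. Since the zeros of $g$ form a null set, this gives
$$\int_{|w|<\rho}|g|^{p-q}(\Lambda_3g)^q\,\omega_a\,dv
\le C_A\sum_{j\ge0}A^{-jp}\delta_j^{-kq-5}.$$
The series converges once $A^p>2^{kq+5}$. Lemma~\ref{local} then yields $I_3(f)\le C\|f\|^p$. So (d) implies (a), (b), and (c) in all cases.

\section{Necessity of the conditions}

Let $\omega$ be any weight, and assume one of (a), (b), and (c). Lemma~\ref{compare}, which does not involve the weight, shows that for $i=0$ or $i=1$ we have
\begin{equation}
I_i(f)\le C\|f\|^p,\qquad\|f\|^p\le C\,[J(f)+I_3(f)],\qquad f\in H(\bn).
\label{both}
\end{equation}
Let $L$ be $R_k$ or $R^k$ accordingly. We keep the notation $s=k(q-p)$, and we write $\nu_x=\int r^x\,d\nu(r)$.

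\emph{The first doubling condition.} Take $f=z_1^l$ with $l$ large, and put $x=lp$ and $y=x(1-r)$. Since $|Lf|\sim l^k|f|$, the first inequality in (\ref{both}) gives
$$\int y^{kq}r^x\,d\nu\le C\nu_x.$$
By Chebyshev's inequality, at least half of $\nu_x$ comes from a set $\{y\le C\}$, on which $r^x\ge c$. Hence $\nu_{2x}\ge c\nu_x$ for large $x\in p{\mathbb N}$. By monotonicity this holds for all $x>0$, with a smaller $c$. For $x\ge2$ it follows that
$$c^j\nu_x\le\nu_{2^jx}\le\hn(1-1/x)+e^{1-2^j}\nu_x.$$
Taking $j$ large, we get $\nu_x\le C\hn(1-1/x)$. Also $\hn(1-1/x)\le4\nu_x$. Thus $\nu_x\sim\ho(1-1/x)$, and the first condition in (\ref{doubling}) follows.

\emph{The second doubling condition.} The explicit formula for $\varphi_z$ in \cite[Section 2.2]{rudin} can be written as
$$\varphi_z(w)=z+\frac{\varphi_z'(0)w}{1-\langle w,z\rangle},$$
and the first row of $\varphi_z'(0)$ has length $\vartheta=[(1-|z|^2)(1-|z_1|^2)]^{1/2}$. For the same monomials we therefore have
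$$\Lambda_3f\le C\sum_{j=1}^k(l\vartheta)^j|z_1|^{l-j}.$$
If $x\ge4kq$, the functions $[x(1-|z_1|)]^{jq/2}|z_1|^{x/2-jq}$ are uniformly bounded. So, with $r=|z|$,
$$|f|^{p-q}(\Lambda_3f)^q\le C(y^{q/2}+y^{kq/2})|z_1|^{x/2}.$$
Now $J(f)=0$ and $\int|\zeta_1|^x\,d\sigma\sim x^{1-n}$. The second inequality in (\ref{both}) gives
$$\nu_x\le C\int(y^{q/2}+y^{kq/2})\,e^{-y/4}\,r^{x/4}\,d\nu.$$
The factor depending on $y$ is bounded and tends to $0$ as $y\to0$ and as $y\to\infty$, while $\nu_{x/4}\le C\nu_x$. For a large constant $B$ we may thus discard the part of the integral outside $1/B<y\le B$, which leaves
$$\hn\Big(1-\frac1{Bx}\Big)\le4\nu_x\le
C\Big[\hn\Big(1-\frac Bx\Big)-\hn\Big(1-\frac1{Bx}\Big)\Big].$$
Given $r$ near $1$, choose $x\in p{\mathbb N}$ with $B/x\le1-r\le2B/x$. We obtain
$$\hn(r)\ge(1+c)\,\hn\Big(1-\frac{1-r}{2B^2}\Big).$$
Iteration, together with $\hn\sim\ho$, gives the second condition in (\ref{doubling}). Hence $\omega\in\DD$.

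\emph{The range of $q$.} The image of the measure $(1-|z|^2)^{kq}\,dv_\omega$ under $z\mapsto z_1$ has an integrable density on $\D$. Choose a Lebesgue point $b\ne0$ at which this density is positive, and let $f=(z_1-b)^k$. Then $Lf=k!\,b^k+O(|z_1-b|)$. For every small $\eps$, the region $\eps<|z_1-b|<2\eps$ therefore contributes at least $c\eps^{2-s}$ to $I_i(f)$. Since $I_i(f)<\infty$, we must have $s<2$.

\emph{The potential condition.} We may assume that $\gamma\ge0$. Then $n\le2$ and $\gamma<1$. Let $r_1$ be as in Section 3. For $t<r_1$ the expression in (\ref{pot}) is bounded, because $K_\gamma$ is locally integrable and $\omega$ is bounded on $[0,2r_1]$. So let $t\ge r_1$, and put $\delta=1-t$ and $b=t^n$.

Let $h=z_1$ if $n=1$ and $h=2z_1z_2$ if $n=2$. On $\sn$ we can write $h=\sqrt{1-\xi^2}\,e^{i\theta}$, with $\theta$ uniformly distributed on $[-\pi,\pi]$. Here $\xi=0$ if $n=1$. If $n=2$, then $\xi=|\zeta_1|^2-|\zeta_2|^2$ is uniformly distributed on $[-1,1]$ and independent of $\theta$. In both cases $\tau=|\theta|+\xi^2$ satisfies
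\begin{equation}
\sigma\{\tau<\eps\}\sim\eps^{(n+1)/2},\qquad0<\eps\le1,
\label{tau}
\end{equation}
and
$$|h(r\zeta)-b|\le C(|r-t|+\tau),\qquad|1-bh(r\zeta)|\ge c(\delta+1-r+\tau).$$

Fix an integer $A$ with $Ap>\beta_2+(n+1)/2$, and let
$$f=\frac{\delta^A(h-b)^k}{(1-bh)^{A+k}}.$$
Then $|f|\le(\delta/|1-bh|)^A$. By (\ref{tau}) and (\ref{power}),
$$\|f\|^p\le C\delta^{\frac{n+1}2}\int\Big(\frac\delta{\delta+1-r}\Big)^{Ap-\frac{n+1}2}d\nu(r)
\le C\delta^{\frac{n+1}2}\,\ho(t).$$
On the region $|r-t|<c_0\delta$, $\tau<c_0\delta$ we have $|f|\sim(|h-b|/\delta)^k$. Since $Rh=nh$, Leibniz's rule gives
$$Lf=k!\,(nh)^k\,\delta^A(1-bh)^{-A-k}+O(c_0\delta^{-k})$$
there. For small $c_0$ it follows that $\Lambda_if\ge c$ on this region. Using (\ref{tau}) again, we find that
\begin{align*}
I_i(f)&\ge c\int_{|r-t|<c_0\delta}\int_{\tau<c_0\delta}
\Big(\frac\delta{|r-t|+\tau}\Big)^s\,d\sigma\,d\nu(r)\\
&\ge c\,\delta^{\frac{n+1}2}\int_{|r-t|<c_0\delta}
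K_\gamma\Big(\frac{|r-t|}\delta\Big)\omega(r)\,dr.
\end{align*}
By (\ref{both}), the last integral is at most $C\ho(t)$. On the remaining range $c_0\delta\le|r-t|<\delta/2$ the kernel is bounded, and (\ref{doubling}) applies. This proves (\ref{pot}) and finishes the proof of Theorem~\ref{main}.

\section{Further Remarks}

We first derive the endpoint result from the estimates already obtained.

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $Q_i(f)$ be the supremum in the statement, defined also for $i=0$. By Lemma~\ref{compare}, it suffices to prove the upper estimate for $Q_3$ and the lower estimate for $Q_0$ and $Q_1$.

By (\ref{reg}) and (\ref{power}) we have $\omega_a\le C$ on $|w|\le1/2$. Fix $t>0$, and let $\Phi(x,y)=t^{p+2/k}x^p$ if $y>tx$ and $\Phi(x,y)=0$ otherwise. Then $\Phi(x,y)\le t^{2/k}y^p$. Normalize $g$ and form the covering at the end of Section 3. By (\ref{scale}) and (\ref{weakG}), the integral of $\Phi(|g|,\Lambda_3g)\,\omega_a$ over one ball of radius $\delta_j$ is at most
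$$C_A\,t^{2/k}A^{-jp}\delta_j^{-kp}\,\delta_j^{2n}\,(t\delta_j^k)^{-2/k}
=C_AA^{-jp}\delta_j^{2n-kp-2}.$$
If $A^p>2^{kp+2}$, the sum over all balls is bounded independently of $t$. Lemma~\ref{local} gives $Q_3(f)\le C\|f\|^p$.

For $i=0,1$ we have
$$\int_{\{\Lambda_if>\eta|f|\}}(\Lambda_if)^p\,dv_\omega
\le\sum_{j\ge0}(2^{j+1}\eta)^p\int_{\{\Lambda_if>2^j\eta|f|\}}|f|^p\,dv_\omega
\le CQ_i(f).$$
The lower estimate now follows from (\ref{lowB}).
\end{proof}

The exponent in Theorem~\ref{weak} cannot be increased. A larger one would make $I_i(f)$ finite on $A^p_\omega$ at $q=p+2/k$, which the functions $(z_1-b)^k$ of Section 4 rule out. We have not determined whether (\ref{reg}) can be dropped from Theorem~\ref{weak} when $n\ge3$.

We close with the exact range of $q$ in which doubling alone suffices.

\begin{cor}
Let $p,q>0$ and $k\ge1$. Statements {\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem~\ref{main} hold for every $\omega\in\DD$ if and only if
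$$q<p+\frac1k\min\Big(2,\frac{n+1}2\Big).$$
\end{cor}

\begin{proof}
The inequality says that $q<p+2/k$ and $\gamma<0$. By Theorem~\ref{main}, we only need a weight in $\DD$ that violates (\ref{pot}) for every $\gamma\ge0$. Put $t_j=1-2^{-j}$ and
$$\omega=\sum_{j\ge2}2^j\chi_{[t_j,\,t_j+4^{-j}]}.$$
Then $\ho(r)\sim1-r$, so $\omega\in\DD$. At $t=t_j$ the expression in (\ref{pot}) is at least $cK_\gamma(2^{-j})$, which is unbounded when $\gamma\ge0$.
\end{proof}

The weight in this example defines the same space as the weight $1$, with an equivalent norm. Thus in dimensions one and two the validity of (a), (b), and (c) depends on the weight itself, whereas for $n\ge3$ it depends only on the order of magnitude of $\ho$.

\end{document}
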